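\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\af}[1]{\widetilde{\mathsf{#1}}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{thmnn}{Theorem}

\begin{document}

\title{The linearity of the affine Artin group of type $\af{B}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Artin group of affine type $\af{B}_n$ is linear for every $n\geq 3$. The proof embeds it into the spherical Artin group of type $\ty{D}_{n+2}$, where its product with $\ZZ^2$ has index at most two in the centralizer of a standard generator. We also construct embeddings of Artin groups and of Hecke algebras for all reflection subgroups whose roots are cut out by a linear subspace, and we show that no other reflection subgroup of a finite Coxeter group lifts to the Artin group. This answers a question of Y.~Li and gives embeddings between affine Artin groups of different ranks.
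\end{abstract}

\section{Introduction}

This article is devoted to a proof that the affine Artin group $A(\af{B}_n)$ has a faithful finite-dimensional representation. Whether all Artin groups are linear is a long-standing problem. To our knowledge, the only irreducible affine types for which it had been settled are $\af{A}_n$ and $\af{C}_n$. The proof has two ingredients: the action of a braid group on a free product of cyclic groups, and the operation of doubling a strand. Together they place $A(\af{B}_n)$ inside an Artin group of spherical type, although the Coxeter graph $\af{B}_n$ is not a subgraph of any spherical graph.

For $n\geq3$, the {\it affine Artin group} $A(\af{B}_n)$ has generators $b_0,\ldots,b_n$ and relations
\[
b_0b_2b_0=b_2b_0b_2,\qquad b_ib_{i+1}b_i=b_{i+1}b_ib_{i+1}\quad(1\leq i\leq n-2),\qquad (b_{n-1}b_n)^2=(b_nb_{n-1})^2,
\]
and all other pairs of generators commute. The Artin group $A(\ty{D}_N)$ has generators $d_0,\ldots,d_{N-1}$. Here the pairs $\{d_0,d_2\}$ and $\{d_i,d_{i+1}\}$ for $1\leq i\leq N-2$ satisfy the braid relation of length three, and all other pairs commute. The earlier work that bears on our results can be summarized under the following headings.

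\begin{itemize}
\item {\it Artin groups of spherical type are linear.}

Bigelow \cite{Bi} and Krammer \cite{Kr} proved the linearity of the braid groups. Cohen and Wales \cite{CW} and Digne \cite{Di} extended Krammer's method to every Artin group whose Coxeter group is finite. Paris \cite{Pa} carried the method further to show that every Artin monoid injects into its group. His representations have a basis indexed by the positive roots, so they are infinite dimensional in affine type.

\item {\it The groups $A(\af{A}_n)$ and $A(\af{C}_n)$ are subgroups of braid groups.}

The first is a subgroup of the braid group of an annulus, and the second is the braid group of a plane with two punctures (see \cite{Al}, \cite{KP}, \cite{CC}). Regarding the punctures as additional strands gives embeddings into classical braid groups, and so these two families are linear.

\item {\it $A(\af{B}_n)$ has index two in an orbifold braid group.}

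Allcock \cite{Al} showed this for the plane with one puncture and one cone point of order two. Omitting the puncture gives type $\ty{D}_n$. The description presents a finite extension of $A(\af{B}_n)$ as a quotient of $A(\af{C}_n)$. It is our starting point, but it does not imply linearity by itself, as linearity does not pass to quotients.

\item {\it $A(\ty{D}_N)$ is a semidirect product of a free group and a braid group.}

This is due to Perron and Vannier \cite{PV}. Crisp and Paris \cite{CP} derived it from the corresponding decomposition in type $\ty{B}_N$. We apply their procedure to $A(\af{B}_n)$ as well, after multiplying this group by $\ZZ$.

\item {\it $A(\af{B}_n)$ is related to a finite simplicial arrangement.}

Callegaro, Moroni and Salvetti \cite{CMS} proved the $K(\pi,1)$ conjecture in type $\af{B}_n$ by a change of coordinates that leads to the hyperplanes $z_0=0$ and $z_i=\pm z_j$ for $0\leq i<j\leq n$. This is the restriction of the arrangement of type $\ty{D}_{n+2}$ to one of its hyperplanes, and Theorem \ref{thm:cent} below is a group-theoretic counterpart of that fact. The word problem \cite{MS} and the $K(\pi,1)$ conjecture \cite{PS} have since been solved in all affine types, by methods that do not produce linear representations.

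\item {\it Hecke algebras embed along edge contractions.}

Y.~Li \cite{Li} showed that contracting a suitable edge of a Coxeter graph yields a subalgebra of the Hecke algebra. He asked whether the same happens for an arbitrary reflection subgroup: if its canonical generators are written as $wsw^{-1}$, are the elements $T_wT_sT_w^{-1}$ the standard generators of a copy of its Hecke algebra? For the affine Hecke algebra of a Levi subgroup, an embedding is classically provided by the Bernstein presentation.
\end{itemize}

The article is arranged as follows. Section \ref{sec:not} fixes conventions. In Sections \ref{sec:semi} and \ref{sec:inv} we write extensions of $A(\ty{D}_N)$ and $A(\af{B}_n)$ as semidirect products. Section \ref{sec:rep} compares the two products and contains the main result (Theorem \ref{thm:main} and Corollary \ref{cor:lin}):

\begin{thmnn}
For every $n\geq3$ there is an injective homomorphism $\varepsilon:A(\af{B}_n)\to A(\ty{D}_{n+2})$ with
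\[
b_i\mapsto d_i\quad\text{for }0\leq i\leq n-1,\qquad\qquad b_n\mapsto d_nd_{n+1}^2d_n .
\]
Consequently, $A(\af{B}_n)$ is isomorphic to a subgroup of $\GL_{(n+1)(n+2)}(\ZZ[r^{\pm1},t^{\pm1}])$.
\end{thmnn}

In Section \ref{sec:image} we identify the image of $\varepsilon$ inside the centralizer of $d_{n+1}$. Section \ref{sec:emb} turns to embeddings that send generators to conjugates of generators. We call a reflection subgroup {\it full} if its roots are all the roots lying in some linear subspace. Theorems \ref{thm:full} and \ref{thm:finite} combine to give:

\begin{thmnn}
Let $W'$ be a reflection subgroup of a Coxeter group $W$ of finite rank. If $W'$ is full, the inclusion lifts to an embedding $A(W')\to A(W)$ that sends standard generators to conjugates of standard generators, and this induces an embedding of Hecke algebras. If $W$ is finite, such a lift exists only when $W'$ is full, that is, parabolic.
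\end{thmnn}

Li's question has a negative answer in general, for every choice of conjugating elements (Proposition \ref{prop:no}). For full subgroups the answer becomes positive once $T_w$ is replaced by one of Dyer's signed lifts of $w$. Two lemmas needed for this are proved in Section \ref{sec:lifts}.

We do not prove linearity in type $\af{D}_n$ or in the five exceptional affine types. For the simply laced ones, the second theorem shows that it would suffice to treat $\af{E}_8$ and infinitely many of the $\af{D}_n$.

\section{Notation}\label{sec:not}

Let $\Gamma$ be a Coxeter graph with vertex set $S$ and labels $m_{st}$. As usual, a missing edge means $m_{st}=2$ and an unlabelled edge means $m_{st}=3$. The {\it Artin group} $A(\Gamma)$ is generated by $S$, subject to the relations $sts\cdots=tst\cdots$ with $m_{st}$ factors on each side whenever $m_{st}$ is finite. We use the four graphs of Figure \ref{fig:graphs}.

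\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.95,v/.style={circle,fill,inner sep=1.5pt}]
\begin{scope}
\node at (-0.9,0) {$\ty{B}_N$};
\draw (0,0)--node[above]{$4$}(1.1,0)--(2.2,0) (3.6,0)--(4.9,0);
\draw[dotted] (2.2,0)--(3.6,0);
\node[v,label=below:{$\tau$}] at (0,0){};
\node[v,label=below:{$\sigma_1$}] at (1.1,0){};
\node[v,label=below:{$\sigma_2$}] at (2.2,0){};
\node[v,label=below:{$\sigma_{N-2}$}] at (3.6,0){};
\node[v,label=below:{$\sigma_{N-1}$}] at (4.9,0){};
\end{scope}
\begin{scope}[xshift=8.2cm]
\node at (-0.4,0) {$\ty{D}_N$};
\draw (1.2,0.45)--(2.2,0)--(1.2,-0.45) (3.6,0)--(4.9,0);
\draw[dotted] (2.2,0)--(3.6,0);
\node[v,label=left:{$d_0$}] at (1.2,0.45){};
\node[v,label=left:{$d_1$}] at (1.2,-0.45){};
\node[v,label=below:{$d_2$}] at (2.2,0){};
\node[v,label=below:{$d_{N-2}$}] at (3.6,0){};
\node[v,label=below:{$d_{N-1}$}] at (4.9,0){};
\end{scope}
\begin{scope}[yshift=-1.9cm]
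\node at (-0.9,0) {$\af{C}_n$};
\draw (0,0)--node[above]{$4$}(1.1,0)--(2.2,0) (3.6,0)--node[above]{$4$}(4.9,0);
\draw[dotted] (2.2,0)--(3.6,0);
\node[v,label=below:{$c_0$}] at (0,0){};
\node[v,label=below:{$c_1$}] at (1.1,0){};
\node[v,label=below:{$c_2$}] at (2.2,0){};
\node[v,label=below:{$c_{n-1}$}] at (3.6,0){};
\node[v,label=below:{$c_n$}] at (4.9,0){};
\end{scope}
\begin{scope}[xshift=8.2cm,yshift=-1.9cm]
\node at (-0.4,0) {$\af{B}_n$};
\draw (1.2,0.45)--(2.2,0)--(1.2,-0.45) (3.6,0)--node[above]{$4$}(4.9,0);
\draw[dotted] (2.2,0)--(3.6,0);
\node[v,label=left:{$b_0$}] at (1.2,0.45){};
\node[v,label=left:{$b_1$}] at (1.2,-0.45){};
\node[v,label=below:{$b_2$}] at (2.2,0){};
\node[v,label=below:{$b_{n-1}$}] at (3.6,0){};
\node[v,label=below:{$b_n$}] at (4.9,0){};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The Coxeter graphs and the names of the generators.}\label{fig:graphs}
\end{figure}

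The braid group $\Br_N$ has strands $1,\ldots,N$ and generators $\sigma_1,\ldots,\sigma_{N-1}$. We write $\Br_{n,1}\subset\Br_{n+1}$ for the subgroup of braids whose last strand returns to its own position. It is generated by $\sigma_1,\ldots,\sigma_{n-1}$ and $\sigma_n^2$. The free group on $x_1,\ldots,x_N$ is denoted $F_N$, and we keep the names $x_i$ in its quotients. In a semidirect product $K\rtimes B$, the convention is $\beta w\beta^{-1}=\beta(w)$ for $\beta\in B$ and $w\in K$. The group of order two is written $\ZZ_2$.

{\it From here on, $n\geq3$ and $N\geq 4$.}

\section{Semidirect products}\label{sec:semi}

The first ingredient is Artin's action of $\Br_N$ on $F_N$, which we normalize by
\begin{equation}\label{eq:action}
\sigma_i(x_i)=x_{i+1},\qquad \sigma_i(x_{i+1})=x_{i+1}^{-1}x_ix_{i+1},\qquad \sigma_i(x_j)=x_j\quad\text{for }j\neq i,i+1.
\end{equation}
Thus $\sigma_i$ fixes $x_ix_{i+1}$. A braid permutes the conjugacy classes of $x_1,\ldots,x_N$ according to its underlying permutation. The following facts are known. For (a) and (b) see \cite{CP}, and for (c) see \cite{Al} or \cite{CC}.

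\begin{prop}\label{prop:known}
Add a strand $0$ and a corresponding generator $\sigma_0$ to the braid groups.
\begin{itemize}
\item[(a)] The assignment $x_i\mapsto\sigma_{i-1}\cdots\sigma_1\sigma_0^2\sigma_1^{-1}\cdots\sigma_{i-1}^{-1}$ identifies $F_N\rtimes\Br_N$ with the group of braids on the strands $0,\ldots,N$ in which strand $0$ returns to its own position.
\item[(b)] The assignment $\tau\mapsto x_1$, $\sigma_i\mapsto\sigma_i$ is an isomorphism $A(\ty{B}_N)\to F_N\rtimes\Br_N$.
\item[(c)] The assignment $c_0\mapsto\sigma_0^2$, $c_n\mapsto\sigma_n^2$, and $c_i\mapsto\sigma_i$ for $1\leq i\leq n-1$, embeds $A(\af{C}_n)$ into the braid group on the strands $0,\ldots,n+1$.
\end{itemize}
\end{prop}

By (a) and (c), we may regard $A(\af{C}_n)$ as the subgroup of $F_{n+1}\rtimes\Br_{n,1}$ generated by $c_0=x_1$ and $\Br_{n,1}$. It has a central complement.

\begin{lemma}\label{lem:zeta}
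Let $\theta=(\sigma_1\cdots\sigma_n)^{n+1}$ be the full twist in $\Br_{n+1}$, and set $\zeta=x_1\cdots x_{n+1}\,\theta$. Then $\zeta$ has infinite order, and
\[
F_{n+1}\rtimes\Br_{n,1}\ =\ A(\af{C}_n)\times\langle\zeta\rangle .
\]
\end{lemma}

\begin{proof}
Put $z=x_1\cdots x_{n+1}$, which is fixed by all braids. The braid $\sigma_1\cdots\sigma_n$ sends $x_i$ to $x_{i+1}$ for $i\leq n$, and therefore it sends $x_{n+1}$ to $z^{-1}x_1z$. It follows that $\theta(w)=z^{-1}wz$ for all $w\in F_{n+1}$. Since $\theta$ is a central pure braid, $\zeta=z\theta$ is a central element of $F_{n+1}\rtimes\Br_{n,1}$.

The subgroup $A(\af{C}_n)$ contains $\Br_{n,1}$ and $x_1,\ldots,x_n$. Together with $\zeta$ it therefore generates the whole group. The exponent sum of $x_{n+1}$ is invariant under $\Br_{n,1}$, so it extends to a homomorphism $F_{n+1}\rtimes\Br_{n,1}\to\ZZ$ that is zero on braids. This homomorphism vanishes on $A(\af{C}_n)$ and takes the value $1$ on $\zeta$. Hence $\zeta$ has infinite order and the product is direct.
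\end{proof}

\section{Generators of order two}\label{sec:inv}

We now pass from the left-hand column of Figure \ref{fig:graphs} to the right-hand column. Let $\ZZ_2$ act on $A(\ty{D}_N)$ and on $A(\af{B}_n)$ by exchanging the generators with indices $0$ and $1$. The next lemma is the algebraic form of a result of Allcock \cite{Al}. Its proof is short, so we include it.

\begin{lemma}\label{lem:fork}
There are isomorphisms
\[
A(\ty{D}_N)\rtimes\ZZ_2\ \cong\ A(\ty{B}_N)/\langle\!\langle\tau^2\rangle\!\rangle,\qquad\qquad
A(\af{B}_n)\rtimes\ZZ_2\ \cong\ A(\af{C}_n)/\langle\!\langle c_0^2\rangle\!\rangle,
\]
where double brackets denote normal closures. The first sends the generator of $\ZZ_2$ to $\tau$, $d_0$ to $\tau\sigma_1\tau$, and $d_i$ to $\sigma_i$ for $i\geq1$. The second sends the generator of $\ZZ_2$ to $c_0$, $b_0$ to $c_0c_1c_0$, and $b_i$ to $c_i$ for $i\geq1$.
\end{lemma}

\begin{proof}
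The two cases are alike, and we treat the second. The semidirect product has generators $e,b_0,\ldots,b_n$. Its relations are those of $A(\af{B}_n)$ together with $e^2=1$, $b_0=eb_1e$, and $eb_i=b_ie$ for $i\geq2$. Eliminate $b_0$. For $i\geq2$, the relation between $b_0$ and $b_i$ is the conjugate by $e$ of the relation between $b_1$ and $b_i$, so it may be dropped. The relation $b_0b_1=b_1b_0$ becomes $eb_1eb_1=b_1eb_1e$. We are left with the defining relations of $A(\af{C}_n)$ in the generators $e,b_1,\ldots,b_n$, together with $e^2=1$.
\end{proof}

\begin{defi}
Define two free products of cyclic groups by
\begin{align*}
U_N\ &=\ \langle x_1,\ldots,x_N\mid x_1^2=\cdots=x_N^2=1\rangle,\\
L_n\ &=\ \langle x_1,\ldots,x_{n+1}\mid x_1^2=\cdots=x_n^2=1\rangle .
\end{align*}
\end{defi}

The last generator of $L_n$ has infinite order. The action \eqref{eq:action} descends to an action of $\Br_N$ on $U_N$ and to an action of $\Br_{n,1}$ on $L_n$.

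\begin{prop}\label{prop:models}
\begin{itemize}
\item[(a)] We have $U_N\rtimes\Br_N=A(\ty{D}_N)\rtimes\langle x_1\rangle$, where $d_0=x_1\sigma_1x_1$ and $d_i=\sigma_i$ for $i\geq1$.
\item[(b)] We have $L_n\rtimes\Br_{n,1}=\big(A(\af{B}_n)\rtimes\langle x_1\rangle\big)\times\langle\zeta\rangle$, where $\zeta$ has infinite order and
\[
b_0=x_1\sigma_1x_1,\qquad b_i=\sigma_i\quad(1\leq i\leq n-1),\qquad b_n=\sigma_n^2 .
\]
\end{itemize}
\end{prop}

\begin{proof}
We begin with (b). Let $K$ be the kernel of $F_{n+1}\to L_n$. It is normal in $F_{n+1}\rtimes\Br_{n,1}$. The elements $x_1,\ldots,x_n$ are conjugate in this group, so $K$ is the normal closure of $x_1^2$. Now $x_1=c_0$ lies in the first factor of the direct product in Lemma \ref{lem:zeta}. Hence $K$ is also the normal closure of $c_0^2$ in $A(\af{C}_n)$, and
\[
L_n\rtimes\Br_{n,1}\ =\ \big(A(\af{C}_n)/\langle\!\langle c_0^2\rangle\!\rangle\big)\times\langle\zeta\rangle .
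\]
Lemma \ref{lem:fork} gives the assertion. In the same way, the kernel of $F_N\to U_N$ is the normal closure of $x_1^2$ in $F_N\rtimes\Br_N$. So (a) follows from Proposition \ref{prop:known}\,(b) and Lemma \ref{lem:fork}.
\end{proof}

Part (a) is the description of $A(\ty{D}_N)$ in \cite{CP}.

\section{A faithful representation}\label{sec:rep}

The second ingredient is the doubling of a strand. Replacing the last strand of a braid by two parallel strands defines a homomorphism
\[
\delta:\ \Br_{n,1}\to\Br_{n+2},\qquad \sigma_i\mapsto\sigma_i\quad(1\leq i\leq n-1),\qquad \sigma_n^2\mapsto\sigma_n\sigma_{n+1}^2\sigma_n .
\]
A loop around the doubled strand is the product of the loops around its two copies. Accordingly, we define
\[
\iota:\ L_n\to U_{n+2},\qquad x_i\mapsto x_i\quad(1\leq i\leq n),\qquad x_{n+1}\mapsto x_{n+1}x_{n+2}.
\]
The essential point is that this product of two involutions has infinite order.

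\begin{lemma}\label{lem:double}
The maps $\iota$ and $\delta$ are injective, and $\iota(\beta(w))=\delta(\beta)(\iota(w))$ for all $\beta\in\Br_{n,1}$ and $w\in L_n$.
\end{lemma}

\begin{proof}
Deleting the last strand of $\delta(\beta)$ recovers $\beta$, so $\delta$ is injective. The map $\iota$ is the free product of two injections: the identity of $\langle x_1,\ldots,x_n\rangle$, and the inclusion of $\ZZ$ as the group of translations in the infinite dihedral group $\langle x_{n+1},x_{n+2}\rangle$. By the normal form in free products, $\iota$ is injective.

It suffices to verify the formula when $\beta$ and $w$ run through generating sets. For $\beta=\sigma_i$ with $i\leq n-1$ it is clear from \eqref{eq:action}. For $\beta=\sigma_n^2$ we use the generators $x_1,\ldots,x_n$ and $x_nx_{n+1}$ of $L_n$. The automorphism $\sigma_n^2$ fixes $x_1,\ldots,x_{n-1}$ and $x_nx_{n+1}$. Their images $x_1,\ldots,x_{n-1}$ and $x_nx_{n+1}x_{n+2}$ are fixed by both $\sigma_n$ and $\sigma_{n+1}$. For the remaining generator, $\sigma_n^2(x_n)=x_{n+1}^{-1}x_nx_{n+1}$, while in $U_{n+2}$
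\[
x_n\ \stackrel{\sigma_n}{\longmapsto}\ x_{n+1}\ \stackrel{\sigma_{n+1}^2}{\longmapsto}\ x_{n+2}^{-1}x_{n+1}x_{n+2}\ \stackrel{\sigma_n}{\longmapsto}\ (x_{n+1}x_{n+2})^{-1}\,x_n\,(x_{n+1}x_{n+2}).
\]
The last element is $\iota(\sigma_n^2(x_n))$, as required.
\end{proof}

\begin{thm}\label{thm:main}
There is an injective homomorphism $\varepsilon:A(\af{B}_n)\to A(\ty{D}_{n+2})$ given by
\[
b_i\ \mapsto\ \begin{cases} d_i&\text{for }0\leq i\leq n-1,\\ d_nd_{n+1}^2d_n&\text{for }i=n.\end{cases}
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:double}, the map
\begin{equation}\label{eq:hat}
\widehat\varepsilon:\ L_n\rtimes\Br_{n,1}\ \to\ U_{n+2}\rtimes\Br_{n+2},\qquad w\beta\ \mapsto\ \iota(w)\,\delta(\beta),
\end{equation}
is an injective homomorphism. By Proposition \ref{prop:models}, its source contains $A(\af{B}_n)$ and its target contains $A(\ty{D}_{n+2})$. It sends $b_0=x_1\sigma_1x_1$ to $d_0$, and $b_i=\sigma_i$ to $d_i$ for $1\leq i\leq n-1$. It sends $b_n=\sigma_n^2$ to $\sigma_n\sigma_{n+1}^2\sigma_n=d_nd_{n+1}^2d_n$. We take $\varepsilon$ to be the restriction of $\widehat\varepsilon$.
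\end{proof}

We combine this with the theorem of Cohen and Wales \cite{CW} and Digne \cite{Di}: an Artin group of type $\ty{A}$, $\ty{D}$ or $\ty{E}$ acts faithfully on a free $\ZZ[r^{\pm1},t^{\pm1}]$-module with a basis indexed by the positive roots. In type $\ty{D}_{n+2}$ there are $(n+1)(n+2)$ positive roots.

\begin{cor}\label{cor:lin}
The group $A(\af{B}_n)$ embeds into $\GL_{(n+1)(n+2)}(\ZZ[r^{\pm1},t^{\pm1}])$. Choosing algebraically independent real values for $r$ and $t$ embeds it into $\GL_{(n+1)(n+2)}(\RR)$.
\end{cor}

In particular, the Tits alternative applies: every subgroup of $A(\af{B}_n)$ is virtually solvable or contains a nonabelian free group.

\begin{ex}
For $n=3$, the elements $d_0$, $d_1$, $d_2$ and $d_3d_4^2d_3$ of $A(\ty{D}_5)$ generate a copy of $A(\af{B}_3)$. The resulting faithful representation has dimension $20$.
\end{ex}

\begin{rem}
The doubling cannot be omitted. The projection $L_n\to U_{n+1}$ and the inclusion $\Br_{n,1}\subset\Br_{n+1}$ induce a homomorphism $A(\af{B}_n)\to A(\ty{D}_{n+1})$ with $b_n\mapsto d_n^2$. This is the direct analogue of Proposition \ref{prop:known}\,(c), but it is not injective. Indeed, the commutator of $x_1$ and $x_{n+1}^2$ is nontrivial in $L_n$ and trivial in $U_{n+1}$. It belongs to $A(\af{B}_n)$, because the quotient of $L_n\rtimes\Br_{n,1}$ by this subgroup is abelian.
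\end{rem}

\begin{rem}
To reach type $\af{D}_n$, one has to impose $c_n^2=1$ as well as $c_0^2=1$. The element $c_n=\sigma_n^2$ lies in the braid factor and acts on $L_n$ with infinite order. The new relation therefore changes both factors of the semidirect product, and our argument does not apply.
\end{rem}

\section{Description of the image}\label{sec:image}

In this section we identify $L_n\rtimes\Br_{n,1}$ with its image under the embedding \eqref{eq:hat}. We use the following result of Fenn, Rolfsen and Zhu \cite{FRZ}. A braid commutes with $\sigma_{n+1}\in\Br_{n+2}$ exactly when it can be drawn with a band joining the interval between positions $n+1$ and $n+2$ at the top to the same interval at the bottom. Equivalently, the centralizer of $\sigma_{n+1}$ is $\delta(\Br_{n,1})\times\langle\sigma_{n+1}\rangle$. Here is the matching statement for the other factor.

\begin{lemma}\label{lem:fix}
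The subgroup of $U_{n+2}$ fixed by $\sigma_{n+1}$ is $\iota(L_n)$.
\end{lemma}

\begin{proof}
The automorphism $\sigma_{n+1}$ preserves both factors of $\langle x_1,\ldots,x_n\rangle*\langle x_{n+1},x_{n+2}\rangle$ and is trivial on the first. An element is therefore fixed if and only if every syllable of its normal form is fixed. Put $y=x_{n+1}x_{n+2}$. The second factor consists of the elements $y^k$, which are fixed, and the elements $x_{n+1}y^k$, which are sent to $x_{n+1}y^{k+1}$. So the fixed subgroup is $\langle x_1,\ldots,x_n\rangle*\langle y\rangle$.
\end{proof}

\begin{thm}\label{thm:cent}
The centralizer of $d_{n+1}$ in $A(\ty{D}_{n+2})$ equals
\[
\begin{cases}
A(\af{B}_n)\times\langle\zeta\rangle\times\langle d_{n+1}\rangle&\text{if $n$ is even},\\[2pt]
\big(A(\af{B}_n)\rtimes\langle x_1\zeta\rangle\big)\times\langle d_{n+1}\rangle&\text{if $n$ is odd},
\end{cases}
\]
where $x_1\zeta$ has infinite order and acts by exchanging $b_0$ and $b_1$. In both cases it contains $A(\af{B}_n)\times\ZZ^2$ with index at most two.
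\end{thm}

\begin{proof}
An element $w\beta$ of $U_{n+2}\rtimes\Br_{n+2}$ commutes with $d_{n+1}=\sigma_{n+1}$ if and only if $\sigma_{n+1}$ fixes $w$ and commutes with $\beta$. By Lemma \ref{lem:fix}, the result of \cite{FRZ} and Proposition \ref{prop:models}\,(b), these elements form the group
\[
\big(A(\af{B}_n)\rtimes\langle x_1\rangle\big)\times\langle\zeta\rangle\times\langle d_{n+1}\rangle .
\]
The subgroup $A(\ty{D}_{n+2})$ is the kernel of the homomorphism to $\ZZ_2$ that sends every $x_i$ to $1$ and every braid to $0$. This homomorphism vanishes on $A(\af{B}_n)$ and on $d_{n+1}$. Its value on $\zeta=x_1\cdots x_{n+2}\,\delta(\theta)$ is $n$ modulo $2$. Intersecting with the kernel gives the two cases.
\end{proof}

\section{Embeddings of Artin groups and Hecke algebras}\label{sec:emb}

The embedding $\varepsilon$ sends $b_n$ to a product of four generators. We next construct embeddings, for arbitrary Coxeter graphs, that send every generator to a conjugate of a generator. They will relate the remaining affine types to one another.

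Let $(W,S)$ be a Coxeter system of finite rank. We now write $A(W)$ for its Artin group, $\sigma_s$ for the standard generators, and $\pi:A(W)\to W$ for the projection. For a unit $q$ of a commutative ring $R$, the {\it Hecke algebra} $H(W)$ is the quotient of the group algebra $R[A(W)]$ by the relations $(\sigma_s-q)(\sigma_s+1)=0$. It has the usual basis $\{T_w\mid w\in W\}$.

Let $V$ be the geometric representation of $W$, with its basis of simple roots $\alpha_s$ and its set of unit roots $\Phi=\Phi^+\sqcup\Phi^-$. To a word $s_1\cdots s_k$ we attach the roots
\begin{equation}\label{eq:roots}
\beta_i=s_1\cdots s_{i-1}(\alpha_{s_i}),\qquad 1\leq i\leq k.
\end{equation}
The word is reduced if and only if the reflections $s_{\beta_i}=s_1\cdots s_i\cdots s_1$ are distinct. In that case the $\beta_i$ form the set $N(w)=\Phi^+\cap w\Phi^-$, where $w=s_1\cdots s_k$.

For a subgroup $W'$ generated by reflections, put $\Phi'=\{\alpha\in\Phi\mid s_\alpha\in W'\}$. We write $\alpha_t$ for the positive root of a reflection $t$. We rely on the following results of Deodhar \cite{De} and Dyer \cite{Dy1}.
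\begin{itemize}
\item[(R1)] The reflections $t\in W'$ with $N(t)\cap\Phi'=\{\alpha_t\}$ form a set $S'$ of Coxeter generators of $W'$.
\item[(R2)] For $u\in W'$ and $t\in S'$, the element $ut$ is longer than $u$ with respect to $S'$ if and only if $u\alpha_t\in\Phi^+$.
\item[(R3)] Each element of $W$ is uniquely a product $ux$ with $u\in W'$ and $x\in X=\{x\in W\mid N(x)\cap\Phi'=\emptyset\}$.
\end{itemize}
The standard generators of $A(W')$ are denoted $\sigma'_t$ for $t\in S'$, and the basis elements of $H(W')$ are denoted $T'_u$.

\begin{defi}
The subgroup $W'$ is {\it full} if $\Phi'=\Phi\cap\RR\Phi'$. A {\it lift} of $W'$ is a homomorphism $\varphi:A(W')\to A(W)$ such that, for all $t\in S'$, the element $\varphi(\sigma'_t)$ is conjugate to a standard generator and $\pi\varphi(\sigma'_t)=t$.
\end{defi}

When $W$ is finite, the full subgroups are the parabolic subgroups, that is, the conjugates of the subgroups generated by subsets of $S$. An infinite $W$ can have many others.

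\begin{thm}\label{thm:full}
Every full reflection subgroup $W'$ has an injective lift $\varphi:A(W')\to A(W)$ whose image is a retract of $\pi^{-1}(W')$. For all $R$ and $q$, this lift induces an embedding of algebras $H(W')\to H(W)$.
\end{thm}

The proof uses two lemmas, which we state now and prove in Section \ref{sec:lifts}. By a {\it half-system} we mean the set $\Psi$ of all roots that are positive for some total order making $V$ an ordered real vector space. If $\Psi$ is a half-system, so is $w\Psi$ for every $w\in W$. The first lemma is due to Dyer (see \cite{Dy2} and \cite{Go}).

\begin{lemma}\label{lem:signed}
Let $\Psi$ be a half-system, and let $s_1\cdots s_k$ be any word for $w\in W$. Put $e_i=1$ if the root $\beta_i$ of \eqref{eq:roots} lies in $\Psi$, and $e_i=-1$ otherwise. Then $[w]_\Psi=\sigma_{s_1}^{e_1}\cdots\sigma_{s_k}^{e_k}$ depends only on $w$ and $\Psi$, and
\begin{equation}\label{eq:cocycle}
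[uw]_\Psi=[u]_\Psi\,[w]_{u^{-1}\Psi}\qquad\text{for all }u,w\in W.
\end{equation}
\end{lemma}

The second lemma is an algebraic version of forgetting the hyperplanes outside $W'$. For standard parabolic subgroups, this retraction is the one used in \cite{ChP}.

\begin{lemma}\label{lem:retract}
For every reflection subgroup $W'$ there is a homomorphism $\rho:\pi^{-1}(W')\to A(W')$, compatible with the projections to $W'$, with the following properties.
\begin{itemize}
\item[(a)] A conjugate of a standard generator that lies in $\pi^{-1}(W')$ is sent to a conjugate of a standard generator.
\item[(b)] Let $s_1\cdots s_k$ be a reduced word for $x\in X$, and let $g=\sigma_{s_1}^{\pm1}\cdots\sigma_{s_k}^{\pm1}$ with any signs. If $s\in S$ and $t=xsx^{-1}\in S'$, then $\rho(g\sigma_sg^{-1})=\sigma'_t$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof (Theorem \ref{thm:full})]
Since $\Phi$ is countable and $W'$ is full, there is a linear form $f$ on $V$ with $\Phi\cap\ker f=\Phi'$. It is invariant under $W'$. Order $V$ lexicographically, first by $f$ and then by the coordinates in the basis of simple roots. The corresponding half-system is
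\[
\Psi=\{\alpha\in\Phi\mid f(\alpha)>0\}\ \cup\ (\Phi'\cap\Phi^+).
\]
For $u\in W'$, the half-systems $\Psi$ and $u^{-1}\Psi$ agree outside $\Phi'$. Set $\varphi(\sigma'_t)=[t]_\Psi$ for $t\in S'$.

Computing with a reduced word shows that $[w]_\Psi$ depends on $\Psi$ only through $\Psi\cap N(w)$. By (R1), we therefore have $[t]_{u^{-1}\Psi}=[t]_\Psi$ whenever $u\in W'$ and $u\alpha_t\in\Phi^+$. Together with (R2) and \eqref{eq:cocycle}, this gives
\begin{equation}\label{eq:product}
[t_1]_\Psi\cdots[t_l]_\Psi=[t_1\cdots t_l]_\Psi\qquad\text{for every reduced word }t_1\cdots t_l\text{ in }(W',S').
\end{equation}
Both sides of a braid relation are reduced words for the same element, so $\varphi$ is a homomorphism.

Every reflection has a palindromic reduced word. So we can write $t\in S'$ as $xsx^{-1}$ with $s\in S$ and $\ell(t)=2\ell(x)+1$, where $\ell$ is the length in $W$. Then $x\alpha_s=\alpha_t\in\Psi$ and $N(x)\subset N(t)\setminus\{\alpha_t\}$, so that $x\in X$ and $[x]_{t\Psi}=[x]_\Psi$. Using \eqref{eq:cocycle} and $sx^{-1}=x^{-1}t$, we obtain
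\[
\varphi(\sigma'_t)\ =\ [x]_\Psi\,\sigma_s\,[x^{-1}]_{x^{-1}t\Psi}\ =\ [x]_\Psi\,\sigma_s\,[x]_{t\Psi}^{-1}\ =\ [x]_\Psi\,\sigma_s\,[x]_\Psi^{-1}.
\]
Thus $\varphi$ is a lift, and $\rho\varphi$ is the identity by Lemma \ref{lem:retract}\,(b). This proves the first assertion.

Conjugates of standard generators satisfy the quadratic relation, so $\varphi$ induces a homomorphism $H(W')\to H(W)$. By \eqref{eq:product}, it sends $T'_u$ to the image of $[u]_\Psi$. Since $T_s^{-1}=q^{-1}T_s+(q^{-1}-1)$, that image is a power of $q$ times $T_u$, plus a combination of elements $T_w$ with $\ell(w)<\ell(u)$. The images of the $T'_u$ are therefore linearly independent.
\end{proof}

\begin{cor}\label{cor:affine}
There are embeddings
\[
A(\af{D}_4)\hookrightarrow A(\af{D}_5)\hookrightarrow A(\af{D}_6)\hookrightarrow\cdots\qquad\text{and}\qquad
A(\af{E}_6)\hookrightarrow A(\af{E}_7)\hookrightarrow A(\af{E}_8).
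\]
\end{cor}

\begin{proof}
The roots of a simply laced affine Weyl group are the vectors $\alpha+k\nu$, where $\alpha$ is a root of the finite system, $k\in\ZZ$, and $\nu$ spans the radical. Let $J$ be a connected subgraph of the finite Coxeter graph. The subspace spanned by $\nu$ and the simple roots in $J$ cuts out the affine root system of type $J$. Apply Theorem \ref{thm:full} to the corresponding full subgroup.
\end{proof}

For the converse of Theorem \ref{thm:full} in finite type, we first exclude subgroups of maximal rank. The obstruction is already present in the Hecke algebra.

\begin{prop}\label{prop:no}
Let $W$ be finite and irreducible, and let $W'\neq W$ be a reflection subgroup with $\RR\Phi'=V$. Take $R=\CC[v^{\pm1}]$ and $q=v^2$. Then no homomorphism of $R$-algebras $H(W')\to H(W)$ specializes at $v=1$ to the inclusion $\CC W'\subset\CC W$.
\end{prop}

\begin{proof}
Let $E$ be the matrix with zero diagonal and with entries $E_{su}=2\cos(\pi/m_{su})$ for distinct $s,u\in S$. Its largest eigenvalue is $2\cos(\pi/h)$, where $h$ is the Coxeter number of $W$ \cite[Ch.~V, \S6]{Bo}. Put $C=(v+v^{-1})I-E$. The reflection representation $M$ of $H(W)$ has an $R$-basis $\{a_s\mid s\in S\}$ with
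\[
T_sa_u=q\,a_u-v\,C_{su}\,a_s
\]
(see \cite{GP}). It specializes to $\CC\otimes V$ at $v=1$. Define $E'$, $C'$ and $M'$ in the same way for $W'$.

Suppose that a homomorphism as in the statement exists, and use it to regard $M$ as an $H(W')$-module. Since $\Phi'$ spans $V$, the modules $M$ and $M'$ become isomorphic at $v=1$. By Tits' deformation theorem \cite[Thm.~7.4.6]{GP}, they have the same character. Hence $Z=\prod_{t\in S'}q^{-1}T'_t$, with the factors taken in any fixed order, has the same characteristic polynomial on $M$ and on $M'$. Also, the character $T_s\mapsto q$ of $H(W)$ restricts to the character $T'_t\mapsto q$ of $H(W')$, since the only other possible value, $-1$, is excluded by setting $v=1$.

Now specialize to $v=e^{\pi i/h}$. Then $C$ is singular, and a nonzero vector in its kernel spans a submodule of $M$ on which every $T_s$ acts by $q$. So $Z$ has the eigenvalue $1$ on $M$, and therefore it fixes a nonzero vector of $M'$. Each factor $q^{-1}T'_t$ changes only the coordinate with index $t$, so this vector is fixed by every factor and lies in the kernel of $C'$. Thus $2\cos(\pi/h)$ is an eigenvalue of $E'$. It follows that some irreducible component $\Phi''$ of $\Phi'$ has Coxeter number $h''\geq h$.

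On the other hand, an irreducible finite root system has $h$ times as many roots as its rank. Taking traces of invariant quadratic forms, we get for all $\gamma\in\RR\Phi''$
\[
\sum_{\alpha\in\Phi}(\alpha,\gamma)^2=h\,(\gamma,\gamma)\qquad\text{and}\qquad\sum_{\alpha\in\Phi''}(\alpha,\gamma)^2=h''\,(\gamma,\gamma).
\]
Since $h''\geq h$, every root outside $\Phi''$ is orthogonal to $\Phi''$. As $W$ is irreducible, this forces $\Phi''=\Phi$, which contradicts $W'\neq W$.
\end{proof}

\begin{ex}
Take four mutually orthogonal roots in type $\ty{D}_4$, and write their reflections in any way as $wsw^{-1}$. By Proposition \ref{prop:no}, the four elements $T_wT_sT_w^{-1}$ cannot commute pairwise. So the question of \cite{Li} has a negative answer even for simply laced graphs.
\end{ex}

\begin{thm}\label{thm:finite}
A reflection subgroup of a finite Coxeter group has a lift if and only if it is parabolic.
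\end{thm}

\begin{proof}
Parabolic subgroups are full, so they have lifts. Conversely, let $\varphi$ be a lift of $W'$, and let $\overline W$ be the parabolic subgroup with roots $\Phi\cap\RR\Phi'$. Compose $\varphi$ with the homomorphism of Lemma \ref{lem:retract} for $\overline W$. By part (a) of that lemma, we obtain a lift $A(W')\to A(\overline W)$.

Let $W_1$ be an irreducible factor of $\overline W$. Then $W'\cap W_1$ is a reflection subgroup of maximal rank in $W_1$, and our lift restricts to a lift $A(W'\cap W_1)\to A(W_1)$. The induced homomorphism of Hecke algebras specializes to the inclusion at $v=1$. Proposition \ref{prop:no} gives $W_1\subset W'$. Hence $W'=\overline W$.
\end{proof}

\section{Signed lifts and the retraction}\label{sec:lifts}

It remains to prove Lemmas \ref{lem:signed} and \ref{lem:retract}.

\begin{proof}[Proof (Lemma \ref{lem:signed})]
For words, \eqref{eq:cocycle} is immediate from the definition. So it suffices to show, for every half-system, that the two sides of each defining relation of $W$ give the same element. The word $ss$ has the roots $\alpha_s$ and $-\alpha_s$. Exactly one of them lies in $\Psi$, so this word gives $1$.

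Consider the words $sts\cdots$ and $tst\cdots$ of finite length $m=m_{st}$. Their roots are the $m$ positive roots of a dihedral system, listed in the two opposite angular orders. In such a list, each root is a positive combination of any earlier and any later root. So the signs change at most once. After applying, if necessary, the automorphism of $A(W)$ that inverts all generators, we may assume that the first word has $k$ positive signs followed by $m-k$ negative ones. The second word then has $m-k$ negative signs followed by $k$ positive ones.

Write the two words, in the generators of $A(W)$, as $pp'$ and $rr'$, where $p$ and $r'$ have length $k$. Let a bar denote the reversal of a word. We must show that
\[
p\,\big(\overline{p'}\big)^{-1}=\big(\overline{r}\big)^{-1}r',\qquad\text{that is,}\qquad \overline r\,p=r'\,\overline{p'}.
\]
The two original words have different first letters and different last letters. Hence both sides of the last equation are alternating words of length $m$, and they are equal in $A(W)$.
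\end{proof}

\begin{proof}[Proof (Lemma \ref{lem:retract})]
We construct a right action of $A(W)$ on the set $A(W')\times X$. Let $x\in X$ and $s\in S$. Note that $x^{-1}$ preserves the signs of the roots in $\Phi'$. There are two cases.
\begin{enumerate}
\item $x\alpha_s\notin\Phi'$. The sets $N(x)$ and $N(xs)$ differ only in the root $\pm x\alpha_s$, so $xs\in X$. Put $(a,x)\,\sigma_s=(a,xs)$.
\item $x\alpha_s\in\Phi'$. This root is then positive. Let $t=xsx^{-1}$ be its reflection. For any other positive root $\gamma\in\Phi'$, the root $x^{-1}t\gamma=sx^{-1}\gamma$ is positive, and hence so is $t\gamma$. Thus $t\in S'$. Put $(a,x)\,\sigma_s=(a\sigma'_t,x)$.
\end{enumerate}
Each $\sigma_s$ acts bijectively and commutes with left multiplication by $A(W')$. Moreover, the map $(a,x)\mapsto\pi'(a)x$, where $\pi':A(W')\to W'$ is the projection, turns $\sigma_s$ into right multiplication by $s$.

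Let $s_1\cdots s_k$ be a reduced word for $w$. Applying $\sigma_{s_1},\ldots,\sigma_{s_k}$ in turn to $(1,x)$ gives a pair $(\sigma'_{t_1}\cdots\sigma'_{t_l},x')$ with $t_1\cdots t_l\,x'=xw$. If $t_j$ arises at step $i$, then $t_1\cdots t_j\cdots t_1=xs_{\beta_i}x^{-1}$. These reflections are distinct, so $t_1\cdots t_l$ is a reduced word in $(W',S')$. By (R3), the element it represents and the element $x'$ are determined by $xw$. By Matsumoto's theorem, the pair therefore depends only on $x$ and $w$. In particular the braid relations hold, and we have an action.

For $g\in\pi^{-1}(W')$, we have $(1,1)g=(\rho(g),1)$ for a unique $\rho(g)\in A(W')$, and $\pi'\rho(g)=\pi(g)$. The map $\rho$ is a homomorphism because the action commutes with left multiplication.

Suppose that $g\sigma_sg^{-1}\in\pi^{-1}(W')$ for some $g\in A(W)$, and write $(1,1)g=(a,x)$. Then $t=xsx^{-1}$ lies in $W'$, so we are in the second case, and
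\[
(1,1)\,g\sigma_sg^{-1}\ =\ (a\sigma'_t,x)\,g^{-1}\ =\ (a\sigma'_ta^{-1},1).
\]
This proves (a). In the situation of (b), none of the roots attached to the reduced word for $x$ lies in $\Phi'$. So every letter of $g$ acts as in the first case, where a generator and its inverse have the same effect. Hence $(1,1)g=(1,x)$, and the same computation with $a=1$ proves (b).
\end{proof}

\end{document}
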